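\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}{Lemma}
\renewcommand{\thealphlem}{\Alph{alphlem}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\eps}{\varepsilon}
\date{}

\begin{document}
\begin{center}
{\Large\bf On Circular Colorings of Graph Powers: A Direct Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Hajiabolhassan and Taherkhani proved that every non-bipartite graph $G$
satisfies
$\chi_c(G^{\frac{2r+1}{2s+1}})=\frac{(2s+1)\chi_c(G)}{(s-r)\chi_c(G)+2r+1}$
whenever $r=0$ or $\chi_c(G^{\frac{2r+1}{2s+1}})<4$. Their proof uses dual powers
of graphs, a result of Tardif on circular complete graphs, and an approximation of
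the exponent. We give a short proof of the full theorem from the definitions. Its
main step is an explicit formula which turns a circular coloring of an odd power of
a graph into a better circular coloring of the graph itself. Tardif's result and
its extension to all odd exponents follow as a corollary.
\end{abstract}

\section{Introduction}

Hajiabolhassan and Taherkhani \cite[Theorem~2]{HT11} found that the circular
chromatic number of a graph determines that of its odd subdivisions, and also that
of its odd fractional powers as long as the latter stays below $4$. They used this
to answer a question of Zhu \cite{Zhu01} on circular chromatic numbers of
subgraphs. Their formula can be written as
\begin{equation}\label{linear}
1-\frac{2}{\chi_c(G^{\frac{2r+1}{2s+1}})}
=\frac{2r+1}{2s+1}\left(1-\frac{2}{\chi_c(G)}\right).
\end{equation}
In this paper, we prove it by reading $1-2/\chi_c(G)$ as an error on the edges of
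$G$ which adds up along walks.

The rest of Section~1 contains the definitions and an account of earlier work. The
proof is given in Section~2. It relies on no quoted result; the statements marked
by letters are included for comparison.

All graphs are finite and undirected. The notation $G\longrightarrow H$ means that
there is a homomorphism from $G$ to $H$, that is, a map $V(G)\to V(H)$ which sends
edges to edges. If there are homomorphisms in both directions, we write
$G\longleftrightarrow H$. For positive integers $n\geq 2d$, two vertices
$i,j\in\{0,\ldots,n-1\}$ of the \emph{circular complete graph} $K_{\frac nd}$ are
adjacent when $d\leq|i-j|\leq n-d$. The \emph{circular chromatic number} of $G$ is
$$\chi_c(G)=\inf\left\{\tfrac nd \;\middle|\; G\longrightarrow K_{\frac nd}\right\}.$$

The \emph{power} $G^k$ has vertex set $V(G)$, and its edges join the two ends of
each walk of length $k$ in $G$. The \emph{subdivision} $G^{\frac1k}$ has a path
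with $k$ edges in place of each edge of $G$. The \emph{fractional power}
$G^{\frac k\ell}$ is $(G^{\frac1\ell})^k$. A closed walk of length $k$ gives a loop
in $G^k$, and a graph with a loop has $\chi_c=\infty$. Thus the hypothesis
$\chi_c(G^{\frac{2r+1}{2s+1}})<4$ includes the requirement that the power has no
loops.

The proof in \cite{HT11}, which is the only earlier proof known to us, is based on
the \emph{dual power} $\Omega_k(H)$. This is a graph whose vertices are tuples of
subsets of $V(H)$. Its main property was proved by Tardif for $k=3$, and by
Hajiabolhassan and Taherkhani in general; see also the survey \cite{FT}.

\begin{alphthm}[\cite{Tar05,HT10}]\label{dual}
For every odd positive integer $k$ and all graphs $G$ and $H$, we have
$G^k\longrightarrow H$ if and only if $G\longrightarrow\Omega_k(H)$.
\end{alphthm}

The bound $4$ enters that proof through the following result of Tardif.

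\begin{alphlem}[\cite{Tar05}]\label{tardif}
If $2<\frac nd<4$, then
$\Omega_3(K_{\frac nd})\longleftrightarrow K_{\frac{3n}{n+d}}$.
\end{alphlem}

In \cite{HT11}, Lemma~\ref{tardif} is iterated to find $\Omega_{3^i}(K_{\frac nd})$.
Next, $\Omega_{2r+1}(K_{\frac nd})$ is determined by approximating $\frac1{2r+1}$
with fractions of denominator $3^i$. This requires rules for composing and
comparing powers, and a computation of the powers of circular complete graphs.
Theorem~\ref{dual} then transfers the result to $G$. Lemma~\ref{root} below
replaces this whole chain, including Theorem~\ref{dual} and Lemma~\ref{tardif}, and
it treats all odd exponents at once.

The devices that we use are familiar. Circular colorings by real numbers go back to
Vince and Zhu \cite{Vin88,Zhu01}. The linear form (\ref{linear}) appears in
\cite[Corollary~2]{HT11}, in terms of the parameter
$\frac{\chi_c(G)}{3(\chi_c(G)-2)}$. The first half of the proof of
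Lemma~\ref{root} is an instance of the known fact that a circular coloring with
ratio less than $4$ does not wind around a $4$-cycle; see
\cite{DGMVZ,BMMN,Wro17,EM}. The second half uses extremal walks to define a
potential, in the manner of Minty \cite{Min62} and Karp \cite{Kar78}, together with
a standard telescoping average. Our contribution is to combine these into a direct
proof of (\ref{linear}).

\section{Circular Chromatic Number of Graph Powers}

A graph is bipartite exactly when its vertices can be labeled by real numbers so
that adjacent labels differ by an odd integer. We allow an error in this condition.

\begin{defin}
Let $\eps\geq0$. An \emph{$\eps$-labeling} of a graph $G$ is a map
$f:V(G)\to\mathbb R$ such that, for every edge $uv$, the difference $f(v)-f(u)$ is
at distance at most $\eps$ from an odd integer. Let $\beta(G)$ be the infimum of
all $\eps$ for which $G$ has an $\eps$-labeling.
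\end{defin}

Read modulo $2$, a labeling is just a circular coloring on a circle of length $2$.
We include the standard verification.

\begin{lem}\label{circle}
Let $n\geq2d$ be positive integers. Then $G\longrightarrow K_{\frac nd}$ if and
only if $G$ has a $(1-\frac{2d}{n})$-labeling. Consequently,
$\beta(G)=1-\frac{2}{\chi_c(G)}$.
\end{lem}

\begin{proof}
Labels may be reduced modulo $2$, so it is enough to consider maps
$f:V(G)\to[0,2)$. Such a map is a $(1-\frac{2d}{n})$-labeling if and only if
$c=\frac n2f$ satisfies $d\leq|c(u)-c(v)|\leq n-d$ on every edge $uv$. Since the
bounds are integers, they still hold after all values of $c$ are rounded down. This
proves the equivalence. The formula for $\beta(G)$ follows, because the numbers
$1-\frac{2d}{n}$ are all the rationals in $[0,1)$ and every map is a $1$-labeling.
\end{proof}

The next lemma gives the upper bound for powers and settles the case of
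subdivisions.

\begin{lem}\label{easy}
Let $G$ be a graph and $k$ be an odd positive integer.
\begin{description}
\item[a)] Every $\eps$-labeling of $G$ is a $k\eps$-labeling of $G^k$. Hence,
$\beta(G^k)\leq k\beta(G)$.
\item[b)] $\beta(G^{\frac1k})=\frac1k\beta(G)$.
\end{description}
\end{lem}

\begin{proof}
For (a), add the differences of the labels along a walk of length $k$, and note
that a sum of $k$ odd integers is odd.

Since $G$ is a subgraph of $(G^{\frac1k})^k$, part (a) gives
$\beta(G)\leq k\beta(G^{\frac1k})$. Conversely, let $f$ be an $\eps$-labeling of
$G$, and let $u=x_0,x_1,\ldots,x_k=v$ be the path which replaces an edge $uv$.
Write $f(v)-f(u)=m+t$, where $m$ is odd and $|t|\leq\eps$, and set
$$f(x_i)=f(u)+i\left(1+\tfrac tk\right)\qquad(0<i<k).$$
The difference is $1+\frac tk$ on each of the first $k-1$ edges of the path, and
$(m-k+1)+\frac tk$ on the last one. Doing this for every edge of $G$ gives an
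$\frac\eps k$-labeling of $G^{\frac1k}$.
\end{proof}

Now we come to the main step, which is a converse of Lemma~\ref{easy}(a).

\begin{lem}\label{root}
Let $k$ be an odd positive integer and $0\leq\eps<\frac12$. If $G^k$ has an
$\eps$-labeling, then $G$ has an $\frac\eps k$-labeling.
\end{lem}

\begin{proof}
We may assume that $G$ has no isolated vertices. Let $f$ be an $\eps$-labeling of
$G^k$. The ends of any walk of odd length at most $k$ in $G$ are adjacent in $G^k$,
since the walk can be prolonged by going back and forth along its last edge. In
particular, for adjacent vertices $u$ and $v$ of $G$ we can write, in a unique way,
$$f(v)-f(u)=(\text{an odd integer})+w(u,v),\qquad |w(u,v)|\leq\eps .$$
Note that $w(v,u)=-w(u,v)$. Define the \emph{weight} of a walk
$W=v_0v_1\ldots v_\ell$ in $G$ to be $w(W)=\sum_{i=1}^{\ell}w(v_{i-1},v_i)$.

First, we show by induction on $\ell$ that
\begin{equation}\label{short}
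|w(W)|\leq\eps\quad\text{for every walk $W$ of odd length $\ell\leq k$.}
\end{equation}
This is clear for $\ell=1$, so let $\ell\geq3$. The number $f(v_\ell)-f(v_0)$
equals an odd integer plus $w(W)$. It is also within $\eps$ of an odd integer, as
$v_0v_\ell$ is an edge of $G^k$. Hence, $w(W)$ is within $\eps$ of an even integer.
The induction hypothesis, applied to the first $\ell-2$ edges of $W$, gives
$|w(W)|\leq3\eps$. So this even integer has absolute value at most $4\eps<2$.
Therefore it is $0$, which proves (\ref{short}).

Next, let $M_j(v)$ be the maximum weight of a walk of length $j$ starting at $v$.
Thus $M_0(v)=0$, and $M_k(v)\leq\eps$ by (\ref{short}). Set
$$p(v)=\frac1k\sum_{j=0}^{k-1}M_j(v).$$
If $uv$ is an edge of $G$, then it can be put in front of any walk starting at $v$,
so $w(u,v)+M_j(v)\leq M_{j+1}(u)$. Averaging over $j=0,\ldots,k-1$, we obtain
$$w(u,v)+p(v)\leq p(u)+\frac{M_k(u)-M_0(u)}{k}\leq p(u)+\frac\eps k .$$
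Together with the same inequality for the pair $(v,u)$, this gives
$$|w(u,v)+p(v)-p(u)|\leq\frac\eps k .$$
Hence, $f+p$ is an $\frac\eps k$-labeling of $G$.
\end{proof}

The theorem of Hajiabolhassan and Taherkhani now follows.

\begin{thm}[{\cite[Theorem~2]{HT11}}]\label{main}
For every non-bipartite graph $G$ and every integer $s\geq0$,
$$\chi_c(G^{\frac1{2s+1}})=\frac{(2s+1)\chi_c(G)}{s\chi_c(G)+1}.$$
If, in addition, $r\geq0$ is an integer with $\chi_c(G^{\frac{2r+1}{2s+1}})<4$, then
$$\chi_c(G^{\frac{2r+1}{2s+1}})=\frac{(2s+1)\chi_c(G)}{(s-r)\chi_c(G)+2r+1}.$$
\end{thm}

\begin{proof}
Let $H=G^{\frac1{2s+1}}$. Lemma~\ref{easy}(b) gives
$\beta(H)=\frac{1}{2s+1}\beta(G)$. By Lemma~\ref{circle}, this is (\ref{linear})
for $r=0$. If $\chi_c(H^{2r+1})<4$, then $\beta(H^{2r+1})<\frac12$, and
Lemmas~\ref{easy}(a) and~\ref{root} give
$$\beta(H^{2r+1})=(2r+1)\beta(H)=\frac{2r+1}{2s+1}\,\beta(G).$$
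So (\ref{linear}) holds in this case too. Both formulas are obtained by solving
(\ref{linear}) for $\chi_c(G^{\frac{2r+1}{2s+1}})$.
\end{proof}

The hypothesis of the theorem can be checked from $\chi_c(G)$ alone. In particular,
it holds in the range $\frac{2r+1}{2s+1}\leq\frac{\chi_c(G)}{3(\chi_c(G)-2)}$ of
\cite[Corollary~1]{HT11}.

\begin{cor}
Let $G$ be a non-bipartite graph and $r,s\geq0$ be integers. Then
$\chi_c(G^{\frac{2r+1}{2s+1}})<4$ if and only if
$\frac{2r+1}{2s+1}<\frac{\chi_c(G)}{2(\chi_c(G)-2)}$.
\end{cor}

\begin{proof}
The two conditions say that $\beta(G^{\frac{2r+1}{2s+1}})<\frac12$ and that
$\frac{2r+1}{2s+1}\beta(G)<\frac12$, respectively. The first implies the second by
Theorem~\ref{main}, and the second implies the first by Lemma~\ref{easy}.
\end{proof}

We also recover \cite[Lemma~2]{HT11}, whose case $r=1$ is Lemma~\ref{tardif}.

\begin{cor}
Let $2<\frac nd<4$ and $r\geq0$. For every graph $G$,
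$$G^{2r+1}\longrightarrow K_{\frac nd}\quad\Longleftrightarrow\quad
G\longrightarrow K_{\frac{(2r+1)n}{rn+d}}.$$
In the language of Theorem~\ref{dual},
$\Omega_{2r+1}(K_{\frac nd})\longleftrightarrow K_{\frac{(2r+1)n}{rn+d}}$.
\end{cor}

\begin{proof}
Put $\eps=1-\frac{2d}{n}$. Then $\eps<\frac12$ and
$1-\frac{2(rn+d)}{(2r+1)n}=\frac{\eps}{2r+1}$, so the equivalence follows from
Lemmas~\ref{circle}, \ref{easy}(a) and~\ref{root}. For the last assertion, take
each of the two graphs in it as $G$.
\end{proof}

Finally, the strict inequality used in the proof of (\ref{short}) is necessary.
Gy\'arf\'as, Jensen and Stiebitz \cite{GJS} showed that there is a graph $G$ with
$\chi(G)=\chi(G^3)=4$. Since $\chi=\lceil\chi_c\rceil$ \cite{Vin88}, this graph has
$\chi_c(G^3)\leq4$ and $\chi_c(G)>3$. The formula of Theorem~\ref{main} with $r=1$
and $s=0$ would give the negative value $\frac{3\chi_c(G)}{3-\chi_c(G)}$. Hence,
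``$<4$'' cannot be replaced by ``$\leq4$'' in that theorem.

\begin{thebibliography}{99}

\bibitem{BMMN}
R.~C. Brewster, S.~McGuinness, B.~Moore, and J.~A. Noel.
A dichotomy theorem for circular colouring reconfiguration.
{\em Theoret. Comput. Sci.}, 639:1--13, 2016.

\bibitem{DGMVZ}
M.~DeVos, L.~Goddyn, B.~Mohar, D.~Vertigan, and X.~Zhu.
Coloring-flow duality of embedded graphs.
{\em Trans. Amer. Math. Soc.}, 357:3993--4016, 2005.

\bibitem{EM}
K.~Enami and T.~Matsushita.
Higher-dimensional generalization of Youngs' theorem and circular colorings.
{\em J. Combin. Theory Ser. B}, 180:62--83, 2026.

\bibitem{FT}
J.~Foniok and C.~Tardif.
Adjoint functors in graph theory.
arXiv:1304.2215, 2013.

\bibitem{GJS}
A.~Gy\'arf\'as, T.~Jensen, and M.~Stiebitz.
On graphs with strongly independent color-classes.
{\em J. Graph Theory}, 46:1--14, 2004.

\bibitem{HT10}
H.~Hajiabolhassan and A.~Taherkhani.
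Graph powers and graph homomorphisms.
{\em Electron. J. Combin.}, 17(1):R17, 2010.

\bibitem{HT11}
H.~Hajiabolhassan and A.~Taherkhani.
On coloring properties of graph powers.
arXiv:1104.4411, 2011.

\bibitem{Kar78}
R.~M. Karp.
A characterization of the minimum cycle mean in a digraph.
{\em Discrete Math.}, 23:309--311, 1978.

\bibitem{Min62}
G.~J. Minty.
A theorem on $n$-coloring the points of a linear graph.
{\em Amer. Math. Monthly}, 69:623--624, 1962.

\bibitem{Tar05}
C.~Tardif.
Multiplicative graphs and semi-lattice endomorphisms in the category of graphs.
{\em J. Combin. Theory Ser. B}, 95:338--345, 2005.

\bibitem{Vin88}
A.~Vince.
Star chromatic number.
{\em J. Graph Theory}, 12:551--559, 1988.

\bibitem{Wro17}
M.~Wrochna.
Square-free graphs are multiplicative.
{\em J. Combin. Theory Ser. B}, 122:479--507, 2017.

\bibitem{Zhu01}
X.~Zhu.
Circular chromatic number: a survey.
{\em Discrete Math.}, 229:371--410, 2001.

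\end{thebibliography}
\end{document}
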